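\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Weak Calkin algebras of operator algebras]{Weak Calkin algebras of noncommutative $L_1$-spaces and $C^*$-algebras}
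\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a von Neumann algebra. We prove that the weak Calkin algebra of its predual has a unique algebra norm if and only if $M$ is atomic or subhomogeneous, and that the De Blasi measure computes the spectral radius in this algebra if and only if $M$ is of type I. The weak Calkin algebra of the Banach space $M$ has a unique algebra norm exactly when $M$ is subhomogeneous. On $\B(\ell_2)$ we find an operator with quasinilpotent residuum whose powers stay away from the weakly compact operators. Finally, we settle Tylli's minimality problem for all separable $C^*$-algebras: the weak essential norm is minimal precisely when the algebra is subhomogeneous, or is scattered and has a bound on the lengths of its chains of primitive ideals.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The predual $M_*$ of a von Neumann algebra $M$ is called a noncommutative $L_1$-space. For commutative $M$ these are the $AL$-spaces, and for $M=\B(H)$ one obtains the trace class $S_1(H)$. The algebra $M$ is \emph{atomic} if it is a product of algebras $\B(H_i)$. A $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations have a finite bound, and \emph{scattered} if its bidual is atomic.

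There are three standard ways to measure how far an operator $T:E\to F$ is from the ideal $\W(E,F)$ of weakly compact operators. The first two are the \emph{weak essential norm} and the \emph{De Blasi measure},
\begin{align*}
 \norm{T}_w&=\inf\{\norm{T-W}:W\in\W(E,F)\},\\
 \omega(T)&=\inf\{\varepsilon>0:TB_E\subseteq D+\varepsilon B_F\text{ for some weakly compact }D\subseteq F\}.
\end{align*}
The third is the norm of the \emph{residuum operator} $T^{co}:E^{**}/E\to F^{**}/F$ induced by $T^{**}$. Two problems about the \emph{weak Calkin algebra} $\B(E)/\W(E)$ have guided the subject. Are these quantities equivalent, and is there in fact only one algebra norm up to equivalence? If not, do they at least give the same spectral radius
\[
 r_w(T):=\lim_{n\to\infty}\norm{T^n}_w^{1/n}\,?
\]

Negative answers are known for specially constructed spaces \cite{AT,T93,T01} and for the $\ell_2$-sum of James spaces \cite{GST}. For the classical commutative spaces, the known answers are positive. Building on work of Weis \cite{We}, Acuaviva and Nasseri \cite{AN} showed that the three quantities agree on every $AL$-space, that they are computed by factorizations of the identity of $\ell_1$, and that the algebra norm is unique. They also treated $L_\infty$. Tylli \cite{T04} had asked whether the weak essential norm is minimal for $C[0,1]$, and \cite[Question 1.10]{AN} reduces this to the equivalence of $\norm{T}_w$ and $\norm{T^*}_w$. That equivalence was recently proved for all separable $C(K)$-spaces by Caro-Montoya, Casta\~no-Mar\'in and N\'u\~nez-Alarc\'on \cite{CCN}.

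For \emph{subsets} of a noncommutative $L_1$-space, Hamhalter, Kalenda, Peralta and Pfitzner \cite{HKPP} proved that the De Blasi and bidual measures always agree. For operators, we show that the answers depend on the algebra, and we solve both problems for every $M_*$.

\begin{theorem}\label{th:unique}
Let $M$ be a von Neumann algebra. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\B(M_*)/\W(M_*)$ admits a unique algebra norm.
\item There is $C>0$ such that $\norm{T}_w\le C\omega(T)$ for every $T\in\B(M_*)$.
\item For every $T\in\B(M_*)$,
\[
 \norm{T}_w=\omega(T)=\norm{T^{co}}=\sup\{\norm{U}^{-1}\norm{V}^{-1}:UTV=I_{\ell_1}\}.
\]
\item $M$ is atomic or subhomogeneous.
\end{enumerate}
\end{theorem}

The spectral radius formula holds on a larger class, which it characterizes.

\begin{theorem}\label{th:spectral}
Let $M$ be a von Neumann algebra. The following are equivalent.
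\begin{enumerate}[label=(\alph*)]
\item $r_w(T)=\lim_n\omega(T^n)^{1/n}$ for every $T\in\B(M_*)$.
\item $r_w(T)=\lim_n\tn{T^n}^{1/n}$ for every $T\in\B(M_*)$ and every algebra norm $\tn{\cdot}$ on $\B(M_*)/\W(M_*)$.
\item $M$ is of type I.
\end{enumerate}
\end{theorem}

For instance, the weak Calkin algebra of $L_1[0,1]\oplus S_1(\ell_2)$ has inequivalent algebra norms, although those of the two summands do not, and all these norms give the same spectral radius. The negative parts of both theorems come from one construction. We write $\R$ for the hyperfinite II$_1$ factor and $\F\subseteq\R$ for the CAR algebra.

\begin{theorem}\label{th:example}
Let $E$ be one of $\R_*$, $\R$ and $\F$, and let $(\varepsilon_n)$ be any sequence of positive numbers. There is a power bounded $T\in\B(E)$ such that, for all $n\ge1$,
\[
 \norm{T^n}_w\ge\norm{(T^n)^*}_w\ge1\qquad\text{and}\qquad\norm{(T^n)^{co}}\le\varepsilon_n.
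\]
\end{theorem}

Thus $T^{co}$ can be quasinilpotent while $r_w(T)=1$. In that case there is a unimodular $\lambda$ for which $\lambda I-T$ has invertible residuum but is not invertible modulo $\W(E)$. The example transfers to $\B(\ell_2)$, in contrast with the identity $\norm{T}_w=\norm{T^{co}}$ on $L_\infty[0,1]$ from \cite[Theorem 1.14]{AN}. More generally, we have the following, where $r$ is the usual spectral radius.

\begin{corollary}\label{cor:vN}
For a von Neumann algebra $M$, the following are equivalent: $\B(M)/\W(M)$ admits a unique algebra norm; $r_w(T)=r(T^{co})$ for every $T\in\B(M)$; $M$ is subhomogeneous.
\end{corollary}

Our last theorem answers Tylli's question with $C[0,1]$ replaced by an arbitrary separable $C^*$-algebra. Here a second obstruction appears, coming from the ideal structure. We say that a $C^*$-algebra has \emph{bounded chains} if there is a finite bound on the lengths of the strictly monotone chains of its primitive ideals.

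\begin{theorem}\label{th:Cstar}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[label=(\roman*)]
\item The weak essential norm is minimal on $\B(A)/\W(A)$ if and only if $A$ is subhomogeneous, or $A$ is scattered and has bounded chains.
\item The norm $T\mapsto\norm{T^*}_w$ is minimal if and only if $A$ is subhomogeneous or scattered.
\item We have $r_w(T^*)=r(T^{co})$ for every $T\in\B(A)$ if and only if $A$ is of type I.
\end{enumerate}
\end{theorem}

In particular, $\norm{T}_w$ and $\norm{T^*}_w$ are inequivalent on every separable scattered $C^*$-algebra without bounded chains, so the noncommutative version of \cite[Question 1.10]{AN} has a negative answer. We leave open the following variant of (iii).

\begin{question}
Is $r_w(T)=r_w(T^*)$ for every operator $T$ on a separable $C^*$-algebra of type I?
\end{question}

\section{Organization and notation}

Scalars are complex, and operators are bounded and linear. We write $B_E$ for the closed unit ball of $E$ and $\K(H)$ for the compact operators on $H$. The supremum of the empty set is zero. Tracial states are denoted by $\tau$, and $\norm{x}_p=\tau(|x|^p)^{1/p}$. The trace preserving conditional expectation onto a matrix subalgebra $A$ is denoted by $\E_A$.

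An \emph{algebra norm} is a submultiplicative norm, not necessarily complete. It is \emph{minimal} if every algebra norm dominates a positive multiple of it, and \emph{maximal} if it dominates a positive multiple of every algebra norm. \emph{Uniqueness} means that all algebra norms are equivalent. We regard norms on $\B(E)/\W(E)$ as seminorms on $\B(E)$. Our theorems are trivial for finite-dimensional algebras.

Section \ref{sec:prelim} collects the results that we quote and two criteria concerning algebra norms. Section \ref{sec:example} contains the proof of Theorem \ref{th:example}. In Section \ref{sec:L1} we prove Theorems \ref{th:unique} and \ref{th:spectral} and Corollary \ref{cor:vN}. Theorem \ref{th:Cstar} is proved in Section \ref{sec:Cstar}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures of weak noncompactness.}
For every operator $T:E\to F$ we have $\norm{T^*}_w\le\norm{T}_w$ and, by \cite[Section 1]{GST},
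\begin{equation}\label{eq:basic}
 \norm{T^{co}}\le\omega(T)\le\norm{T}_w,\qquad
 \tfrac12\norm{T^{co}}\le\norm{(T^*)^{co}}\le2\norm{T^{co}}.
\end{equation}
If $W$ is weakly compact, then \cite[Lemma 1.1]{GST} gives
\begin{equation}\label{eq:domination}
 \norm{Tx}\le\varepsilon\norm{x}+\norm{Wx}\ \ (x\in E)
 \quad\Longrightarrow\quad\omega(T^*)\le\varepsilon,\quad\norm{T^{co}}\le2\varepsilon.
\end{equation}
If $Q$ maps $F$ into a dual space, then
\begin{equation}\label{eq:dualtarget}
 \norm{QT}_w\le\norm{Q}\,\norm{T^*}_w.
\end{equation}
Indeed, $Q$ has an extension $\tilde Q$ to $F^{**}$ of the same norm, and $QT-\tilde QW^*|_E=\tilde Q(T^*-W)^*|_E$ for $W\in\W(F^*,E^*)$.

\begin{rem}\label{rem:transfer}
Suppose that $J:E_0\to E$ and $Q:E\to E_0$ satisfy $QJ=I$. The map $T\mapsto JTQ$ is multiplicative, and it changes each of $\norm{T}_w$, $\norm{T^*}_w$, $\omega(T)$ and $\norm{T^{co}}$ by a factor of at most $\norm{J}\norm{Q}$ in either direction. Hence estimates between these quantities pass from $E$ to $E_0$, and counterexamples pass from $E_0$ to $E$. In this situation we say that $E_0$ is \emph{complemented} in $E$.
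\end{rem}

\subsection{Noncommutative $L_1$-spaces.}
The predual of a von Neumann algebra of type I has the form
\begin{equation}\label{eq:typeI}
 M_*=\Big(\bigoplus_{i\in I}L_1(\mu_i;S_1(H_i))\Big)_{\ell_1},
\end{equation}
where the $\mu_i$ are probability measures. The algebra is subhomogeneous when $\sup_i\dim H_i<\infty$, and atomic when all $\mu_i$ are purely atomic. For a bounded subset $D$ of a Banach space $E$, let $\operatorname{wck}(D)$ be the supremum, over sequences in $D$, of the distance from $E$ to the set of weak$^*$ cluster points of the sequence in $E^{**}$.

\begin{theorem}\label{th:known}
Let $M$ be a von Neumann algebra.
\begin{enumerate}[label=(\alph*)]
\item \cite{HKPP} We have $\omega(T)=\operatorname{wck}(TB_E)$ for every operator $T:E\to M_*$.
\item \cite{Ra,FPR} Every bounded sequence in $M_*$ has a subsequence of the form $(u_n+d_n)$, where $(u_n)$ converges weakly and $d_n=p_nd_np_n$ for mutually orthogonal projections $p_n\in M$.
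\item (Akemann; see \cite[Theorem III.5.4]{Ta}) If $p_\alpha\uparrow1$ are projections, then $\norm{(1-p_\alpha)\psi(1-p_\alpha)}\to0$ uniformly for $\psi$ in any weakly compact subset of $M_*$.
\item \cite{Mar}, \cite[Section 3]{PX} If $M$ is not of type I, then $\R_*$ is complemented in $M_*$.
\end{enumerate}
\end{theorem}

\subsection{Free products and random matrices.}
Let $A$ be a unital $C^*$-algebra with a faithful tracial state, acting on $L_2(A)$ from the left. We denote by $P_A$ the rank one projection onto the vector $1$. For a positive invertible $a\in A$ and $c>0$, conjugation by $a^{-1/2}$ shows that
\begin{equation}\label{eq:rankone}
 cP_A\le a\quad\Longleftrightarrow\quad c\,\tau(a^{-1})\le1.
\end{equation}

Suppose that $G$ is the reduced free product of finitely many such algebras $A_i$. Let $Q_i$ be the projection of $L_2(G)$ onto the closed span of the reduced words whose first letter is in $A_i$. These projections are mutually orthogonal and $P_G+\sum_iQ_i=1$. As a left $A_i$-module, $L_2(G)$ is of the form $L_2(A_i)\otimes H$, and in this identification $1-Q_i=P_{A_i}\otimes1$. Estimates of the following kind underlie Lehner's norm formula \cite{Le}.

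\begin{lemma}\label{lem:free}
Let $x\in A_i$ be self-adjoint with spectrum in $(-\infty,b)$, and define $r$ by $(b-r)^{-1}=\tau((b-x)^{-1})$. Then $x\le r(1-Q_i)+bQ_i$ on $L_2(G)$.
\end{lemma}
\begin{proof}
By \eqref{eq:rankone}, $(b-r)P_{A_i}\le b-x$ on $L_2(A_i)$. Now tensor with the identity.
\end{proof}

We say that self-adjoint elements $y_N$ \emph{converge strongly in distribution} to $y$ if their spectral distributions converge weakly and their spectra converge in the Hausdorff metric. We need two cases of a theorem of Collins and Male \cite[Theorem 1.4 and Section 2]{CM}, which extends work of Haagerup and Thorbj{\o}rnsen \cite{HT}.

\begin{theorem}[Collins and Male]\label{th:CM}
Let $U,U_1,\dots,U_m$ be independent Haar unitaries of order $N$. The following hold almost surely as $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item Let $Z_N$ be self-adjoint unitaries with $\tau(Z_N)\to0$, and let $a_0,\dots,a_m$ be fixed self-adjoint matrices. Then $a_0\otimes1+\sum_ia_i\otimes U_iZ_NU_i^*$ converges strongly in distribution to $a_0\otimes1+\sum_ia_i\otimes s_i$, where the $s_i$ are free self-adjoint unitaries of trace zero.
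\item If deterministic self-adjoint matrices $y_N$ and $x_N$ converge strongly in distribution to $y$ and $x$, then $y_N+Ux_NU^*$ converges strongly in distribution to the sum of free copies of $y$ and $x$.
\end{enumerate}
\end{theorem}

\subsection{Minimal and maximal algebra norms.}
The passage from factorizations to minimality is taken from \cite{Ac,AN}, and the second assertion below is a form of Johnson's theorem \cite{Jo}. We include the short proofs.

\begin{lemma}\label{lem:norms}
Let $E$ be a nonreflexive Banach space.
\begin{enumerate}[label=(\alph*)]
\item Let $Z$ be $\ell_1$ or $c_0$. Suppose there is $C$ such that every $T\in\B(E)$ with $\norm{T^{co}}=1$ satisfies $UTV=I_Z$ for some $U,V$ of norm at most $C$. Then the residuum norm is minimal on $\B(E)/\W(E)$.
\item If $E\oplus E$ is complemented in $E$, then the weak essential norm is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
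Let $\tn{\cdot}$ be an algebra norm on $\B(E)/\W(E)$.

(a) The hypothesis for $T=I_E$ provides $J:Z\to E$ and $\pi:E\to Z$ with $\pi J=I_Z$. Choose contractions $i_n,p_n$ on $Z$ with $p_ni_m=\delta_{nm}I_Z$. If $\tn{\cdot}$ dominates no positive multiple of the residuum norm, there are $T_n$ with $\norm{T_n^{co}}=1$ and
\[
 4^n\,\tn{Jp_n\pi}\,\tn{T_n}\,\tn{Ji_n\pi}\longrightarrow0.
\]
Take $U_n,V_n$ for $T_n$ as in the hypothesis, and put $U=\sum_n2^{-n}Ji_nU_n$ and $V=\sum_n2^{-n}V_np_n\pi$. Then $J\pi=4^n(Jp_n\pi)UT_nV(Ji_n\pi)$ for every $n$. Hence $\tn{J\pi}=0$, although $J\pi$ is not weakly compact.

(b) Iterating the hypothesis gives $a_n,b_n\in\B(E)$ with $b_na_m=\delta_{nm}I_E$. If $\tn{\cdot}$ were unbounded on the unit ball of $\B(E)$, we could choose $T_n$ with $\norm{a_nT_nb_n}\le2^{-n}$ and $\tn{T_n}>n\tn{a_n}\,\tn{b_n}$. The operator $T=\sum_na_nT_nb_n$ satisfies $b_nTa_n=T_n$, so $\tn{T}>n$ for all $n$, which is absurd. Thus $\tn{\cdot}\le C\norm{\cdot}$, and therefore $\tn{\cdot}\le C\norm{\cdot}_w$.
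\end{proof}

\section{The proof of Theorem \ref{th:example}}\label{sec:example}

The idea is as follows. On an infinite measure space, a dilation can preserve the $L_2$-norm while making the $L_\infty$-norm very small. On $L_\infty\cap L_2$ such an operator has a small residuum, yet the Dunford--Pettis property keeps it far from the weakly compact operators. This is the mechanism of the renormings in \cite{AT,T93}.

To use it in an operator algebra, we need a complemented copy of $L_\infty\cap L_2$ which is compatible with the trace. In a free product, Voiculescu's inequality provides one; see \cite{Vo} and \cite[Section 7]{Ju}. In $\R$, Poisson constructions give isometries between $L_2$-spaces, see \cite{HSZ}, but Poisson variables are unbounded. We therefore use approximate freeness at every step of an inductive limit of matrix algebras.

Applying Voiculescu's inequality at each step would lose a constant infinitely many times. In Section \ref{sub:models} we propagate instead a one-sided resolvent estimate with a slowly moving barrier, for which the losses are summable. The operator is defined in Section \ref{sub:operator}. Section \ref{sub:typeI} gives a variant for algebras of type I.

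\subsection{Matrix models.}\label{sub:models}
Let $\Delta=\{-1,1\}^{\mathbb N}$ carry its Haar probability measure. Let $\Omega=\mathbb N\times\Delta$, with the measure $\mu$ which is Haar measure on every copy $\{j\}\times\Delta$. A \emph{cylinder of level $n$} is a subset of one copy obtained by prescribing the first $n$ signs; its measure is $2^{-n}$. For $k,n\ge0$, let $D_{k,n}$ be the span of the indicators of the cylinders of level $n$ in the first $k$ copies. Let $E_{k,n}$ be the orthogonal projection of $L_2(\mu)$ onto $D_{k,n}$, and put $D=\bigcup_{k,n}D_{k,n}$. Define
\[
 b_n=2+(2/3)^n,\qquad
 \varphi_n(t)=t+\frac{t^2}{b_n-t}=\frac{b_n^2}{b_n-t}-b_n\quad(t<b_n).
\]
Then $\varphi_n(t)\ge t$ and $\varphi_n(t)>-b_n$. Moreover $\varphi_n(t)\le\varphi_{n+1}(t)$ for $t<b_{n+1}$.

For a self-adjoint element $y$ of a unital $C^*$-algebra $A$ with a faithful tracial state, let $\beta(y)$ be the least $\lambda$ such that $y+4P_A\le\lambda$ on $L_2(A)$. Clearly $y\le\beta(y)$, and $\beta$ is $1$-Lipschitz. By \eqref{eq:rankone},
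\[
 \beta(y)=\inf\{\lambda>\max\operatorname{sp}(y):\tau((\lambda-y)^{-1})\le1/4\}.
\]
This formula has two consequences. First, $\limsup_N\beta(y_N)\le\beta(y)$ whenever $y_N\to y$ strongly in distribution. Second, the value of $\beta$ at a block diagonal matrix is at most its largest value at a block.

\begin{definition}\label{def:model}
A \emph{model of $D_{k,n}$ with constant $C$} is a linear map $\Phi$ from $D_{k,n}$ into a matrix algebra $A$, of order a power of two, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $\tau(\Phi(f))=\int f$. On the functions supported in any one of the first $k$ copies, $\Phi$ is a unital $*$-homomorphism.
\item We have $\tau(\Phi(f)\Phi(g))=\int f\int g$ if $f$ and $g$ are supported in two different copies.
\item We have $\beta(\Phi(f))\le C+\int\varphi_n(f)$ for every real $f\in D_{k,n}$ with $-1\le f<b_n$.
\end{enumerate}
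\end{definition}

We enlarge models in two ways, identifying $A$ with $A\otimes1\subseteq A\otimes M_N$.

\begin{lemma}\label{lem:refine}
Let $\Phi:D_{k,n}\to A$ be a model with constant $C$, and let $\varepsilon>0$. Then $\Phi$ extends to a model $\Phi'$ of $D_{k,n+1}$ with constant $C+27(3/4)^n+\varepsilon$ such that $\E_A\Phi'(f)=\Phi(E_{k,n}f)$.
\end{lemma}
\begin{proof}
Let $v$ run over the cylinders of level $n$ in the first $k$ copies, and let $v^\pm$ be the two halves of $v$. Let $G$ be the reduced free product of copies of $\mathbb C^2$, generated by self-adjoint unitaries $s_v$ of trace zero. For $f\in D_{k,n+1}$ put
\[
 y(f)=\sum_v\Phi(\one_v)\otimes\Big(f(v^+)\frac{1+s_v}{2}+f(v^-)\frac{1-s_v}{2}\Big)\in A\otimes G.
\]
Suppose that $-1\le f<b_{n+1}$. Define $r\in D_{k,n}$ by
\[
 \varphi_{n+1}(r(v))=\tfrac12\varphi_{n+1}(f(v^+))+\tfrac12\varphi_{n+1}(f(v^-)).
\]
Then $-1\le r<b_{n+1}$, and $r(v)$ is the number that Lemma \ref{lem:free} assigns to the $v$-th bracket when $b=b_{n+1}$. Let $r^v$ be the function obtained from $r$ by changing its value on $v$ to $b_{n+1}$. Since $\Phi(\one_v)\ge0$, that lemma gives
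\begin{align*}
 y(f)+4P_A\otimes P_G
 &\le\sum_v\Phi(\one_v)\otimes\big(r(v)(1-Q_v)+b_{n+1}Q_v\big)+4P_A\otimes P_G\\
 &=(\Phi(r)+4P_A)\otimes P_G+\sum_v\Phi(r^v)\otimes Q_v.
\end{align*}
The last operator is block diagonal. Property (c) applies to $r$ and to every $r^v$, because $b_{n+1}<b_n$. We have $\int\varphi_n(r)\le\int\varphi_{n+1}(r)=\int\varphi_{n+1}(f)$ and
\[
 \int\varphi_n(r^v)-\int\varphi_n(r)\le2^{-n}\frac{b_n^2}{b_n-b_{n+1}}\le27(3/4)^n.
\]
Consequently,
\begin{equation}\label{eq:refine}
 \beta(y(f))\le C+27(3/4)^n+\int\varphi_{n+1}(f).
\end{equation}

Define $y_N(f)$ by replacing the $s_v$ with the matrices in Theorem \ref{th:CM}(a), where $N$ is a power of two. The linear maps $y_N$ are uniformly bounded. Apply the theorem to a finite net in the compact set of real $f\in D_{k,n+1}$ with $\norm{f}_\infty\le3$. We obtain $N$ and a realization for which $\beta(y_N(f))\le\beta(y(f))+\varepsilon$ on this whole set.

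Finally, put $\Phi'(f)=\bigoplus_\gamma y_N(f\circ\gamma)$, where $\gamma$ runs over the group generated by the transpositions $(v^+\,v^-)$. The order of this group is a power of two. The right-hand side of \eqref{eq:refine} is invariant under the group, so $\Phi'$ satisfies (c). It extends $\Phi$ and is a unital $*$-homomorphism on each copy. Averaging over $\gamma$ gives $\E_A\Phi'(\one_{v^\pm})=\frac12\Phi(\one_v)$ and, for $v\ne w$ and all choices of signs,
\[
 \tau(\Phi'(\one_{v^\pm})\Phi'(\one_{w^\pm}))=\tfrac14\tau(\Phi(\one_v)\Phi(\one_w)).
\]
The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:add}
Let $\Phi:D_{k,n}\to A$ be a model with constant $C$, and let $\varepsilon>0$. Then $\Phi$ extends to a model $\Phi'$ of $D_{k+1,n}$ with constant $C+\varepsilon$ such that $\E_A\Phi'(x)=(\int x)1$ whenever $x$ is supported in the new copy.
\end{lemma}
\begin{proof}
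Let $B\cong\mathbb C^{2^n}$ be the algebra of functions of level $n$ on the new copy, and let $G$ be the reduced free product of $A$ and $B$. For $f=g+x$, with $g\in D_{k,n}$ and $x\in B$, put $y(f)=\Phi(g)+x\in G$.

Suppose that $-1\le f<b_n$, and define the number $r\ge-1$ by $\varphi_n(r)=\int\varphi_n(x)$. Since $1-Q_A=P_G+Q_B$ and $b_n-r\le4$, the definition of $\beta$ and Lemma \ref{lem:free} give
\[
 \Phi(g)+4(P_G+Q_B)\le\beta(\Phi(g)),\qquad x\le r+4Q_B.
\]
Adding these inequalities and using $r\le\varphi_n(r)$, we get
\[
 \beta(y(f))\le\beta(\Phi(g))+r\le C+\int\varphi_n(f).
\]

For a large power of two $N$, let $\iota:B\to A\otimes M_N$ be a unital trace preserving embedding, and put $y_N(f)=\Phi(g)+U\iota(x)U^*$. By Theorem \ref{th:CM}(b) and the finite net argument, we can choose $N$ and a unitary $U$ so that $y_N$ satisfies (c) with constant $C+\varepsilon$. Set $\Phi'(f)=\bigoplus_\gamma y_N(f\circ\gamma)$, where $\gamma$ runs over the powers of a cyclic permutation of the $2^n$ new cylinders. Then (c) persists. The average of the functions $x\circ\gamma$ is the constant $\int x$, so $\E_A\Phi'(x)=(\int x)1$. Properties (a) and (b) follow.
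\end{proof}

\begin{proposition}\label{prop:Gamma}
Put $\kappa=228$. There is an isometry $\Gamma:L_2(\mu)\to L_2(\R)$, with Hilbert space adjoint $\Lambda$, such that
\[
 \norm{\Gamma f}\le\kappa\max\{\norm{f}_\infty,\norm{f}_2\}\quad(f\in L_\infty\cap L_2),\qquad
 \norm{\Lambda x}_\infty\le\norm{x}\quad(x\in\R).
\]
Moreover, $\Gamma(D)\subseteq\F$, and $\Lambda$ maps a norm dense subspace of $\F$ into $D$. The restriction of $\Gamma$ to $C(\{1\}\times\Delta)$ is a contraction into $\F$.
\end{proposition}
\begin{proof}
Start with the model $\{0\}\to\mathbb C$, which has constant $4$. Apply Lemmas \ref{lem:add} and \ref{lem:refine} alternately, with errors whose sum is at most $1$. The resulting increasing union of matrix algebras is dense in a copy of $\F$. We obtain a map $\Phi:D\to\F$, and all the constants are at most $4+108+1=113$. If $f\in D$ is real and $\norm{f}_\infty,\norm{f}_2\le1$, then $\varphi_n(f)\le f+f^2$, whence
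\begin{equation}\label{eq:114}
 \Phi(f)\le114+\int f.
\end{equation}

For $f\in D$ put $\tilde f(j,t_1,t_2,\dots)=t_1f(j,t_2,t_3,\dots)$ and $\Gamma f=\Phi(\tilde f)$. The function $\tilde f$ has mean zero on each copy and has the same $L_p$-norms as $f$. Properties (a) and (b) of Definition \ref{def:model} give $\norm{\Gamma f}_2=\norm{f}_2$, $\norm{\Gamma f}_1\le\norm{f}_1$, and the last assertion of the proposition. The $L_1$ estimate yields the bound for $\Lambda$ by duality. Applying \eqref{eq:114} to the real and imaginary parts of $\pm\tilde f$ gives the bound for $\Gamma$ on $D$. It extends to $f\in L_\infty\cap L_2$, since $E_{n,n}f\to f$ in $L_2$, the maps $E_{n,n}$ contract both norms, and $B_\R$ is closed in $L_2(\R)$.

Let $A$ be the matrix algebra at a stage $(k,n)$ of the construction. Iterating the formulas for conditional expectations in the two lemmas, we get $\E_A\Gamma f=\Phi(E_{k,n}\tilde f)$ for $f\in D$. This vanishes if $E_{k,n}f=0$. Hence $\Lambda(A)\subseteq D_{k,n}$.
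\end{proof}

\subsection{The operator.}\label{sub:operator}
Choose integers $0=m_0<m_1<\cdots$ with increasing consecutive differences, and put $\delta_n=2^{-m_n/2}$. Partition $\Omega$ into sets $\Omega_j$, $j\ge0$, where $\Omega_j$ is a union of $2^{m_j}$ copies of $\Delta$ and $\Omega_0=\{1\}\times\Delta$. We identify $\Omega_0$ with $\Delta$. Labelling the copies in $\Omega_j$ by strings of $m_j$ signs identifies $\Omega_j$ with $\Delta$, carrying $2^{m_j}$ times Haar measure. Let $h_j:\Omega_{j+1}\to\Omega_j$ be the resulting homeomorphisms, and define
\[
 Sf=0\ \text{ on }\Omega_0,\qquad
 Sf=2^{-(m_{j+1}-m_j)/2}\,f\circ h_j\ \text{ on }\Omega_{j+1}.
\]
Then $S$ is an isometry of $L_2(\mu)$ which preserves $D$. Since $m_{j+n}-m_j\ge m_n$, we have $\norm{S^nf}_\infty\le\delta_n\norm{f}_\infty$.

\begin{lemma}\label{lem:lower}
For every $n$, the operator $\Gamma S^n:C(\Delta)\to\R$ has weak essential norm at least $1$.
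\end{lemma}
\begin{proof}
Let $W:C(\Delta)\to\R$ be weakly compact, and let $(r_i)$ be the coordinate functions on $\Delta$. The sequence $(S^nr_i)_i$ is orthonormal and supported in $\Omega_n$, which has finite measure. The sequence $(\one_{\Omega_n}\Lambda Wr_i)_i$ is relatively weakly compact in $L_\infty(\Omega_n)$. By the Dunford--Pettis property, it is relatively norm compact in $L_2(\Omega_n)$. As $\Lambda\Gamma=I$, we conclude that
\[
 \norm{\Gamma S^n-W}\ge|\langle\Lambda(\Gamma S^n-W)r_i,S^nr_i\rangle|
 =|1-\langle\Lambda Wr_i,S^nr_i\rangle|\longrightarrow1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Choose $(m_n)$ so that $4\kappa\delta_n\le\varepsilon_n$, and put $T=\Gamma S\Lambda$. Then $T^n=\Gamma S^n\Lambda$, and Proposition \ref{prop:Gamma} gives
\begin{equation}\label{eq:powers}
 \norm{T^nx}\le\kappa\delta_n\norm{x}+\kappa\norm{x}_2\qquad(x\in\R).
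\end{equation}
Thus $T$ is power bounded on $\R$. It preserves $\F$ by the same proposition. Since $T$ is also bounded on $L_2(\R)$, its adjoint preserves the dense subspace $L_2(\R)$ of $\R_*$. Hence $T$ has a preadjoint $T_*$.

By \eqref{eq:domination} and \eqref{eq:powers}, $\norm{(T^n)^{co}}\le2\kappa\delta_n$ on both $\R$ and $\F$. By \eqref{eq:basic}, $\norm{(T_*^n)^{co}}\le4\kappa\delta_n$.

On the other hand, $T^n\Gamma=\Gamma S^n$, and $\Gamma:C(\Delta)\to\F$ is a contraction. Lemma \ref{lem:lower} shows that $T^n$ has weak essential norm at least $1$ as an operator from $\F$ to $\R$, and hence also as an operator on $\R$. This is the required lower bound for $E=\R_*$. For $E=\F$ and $E=\R$, apply \eqref{eq:dualtarget} to the inclusion $Q:E\to\R$.
\end{proof}

\subsection{A variant of type I.}\label{sub:typeI}
Let $\N$ and $\N_0$ be the $\ell_\infty$-sum and the $c_0$-sum of the algebras $M_{2^l}$, $l\ge1$. We view these as an increasing sequence of subalgebras with dense union in $\F$, and write $\E_l:\R\to M_{2^l}$ for the conditional expectations. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. The maps $x\mapsto(\E_lx)_l$ and $(x_l)\mapsto w^*\text{-}\lim_{\mathcal U}x_l$ show that $\R$ is complemented in $\N$.

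\begin{proposition}\label{prop:middle}
For every $\varepsilon>0$ there is a weak$^*$ continuous operator $G:L_\infty(\Delta)\to\N$, mapping $C(\Delta)$ into $\N_0$, such that
\[
 \norm{Gf}\le\varepsilon\norm{f}_\infty+\kappa\norm{f}_2
 \qquad\text{and}\qquad\norm{G:C(\Delta)\to\N}_w\ge1.
\]
\end{proposition}
\begin{proof}
Fix $n$ with $\kappa\delta_n\le\varepsilon$. For fixed $l$ and $f$ we have $\E_l\Gamma S^n(r_if)\to0$ as $i\to\infty$, because $(r_if)_i$ is weakly null in $L_2$. Using a dense sequence in $C(\Delta)$, we can therefore choose indices $i_l$ so that
\[
 Gf:=\big(\E_l\Gamma S^n(r_{i_l}f)\big)_l
\]
lies in $\N_0$ for every continuous $f$. The upper estimate follows from Proposition \ref{prop:Gamma}. Each coordinate of $G$ is weak$^*$ continuous, and hence so is $G$.

Let $W=(W_l):C(\Delta)\to\N$ be weakly compact. By the Bartle--Dunford--Schwartz theorem, there is a probability measure $\nu$ such that for every $\eta>0$ there is $K_\eta$ with
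\[
 \norm{Wf}\le\eta\norm{f}_\infty+K_\eta\norm{f}_{L_2(\nu)}.
\]
Since $|r_i|=1$, the operator $W_\infty f=w^*\text{-}\lim_{\mathcal U}W_l(r_{i_l}f)\in\R$ satisfies the same inequalities. It is weakly compact by \eqref{eq:domination}. The $l$-th coordinate of $G(r_{i_l}f)$ is $\E_l\Gamma S^nf$, so taking limits gives $\norm{G-W}\ge\norm{\Gamma S^n-W_\infty}\ge1$ on $C(\Delta)$.
\end{proof}

\section{The Weak Calkin Algebra in noncommutative $L_1$-spaces}\label{sec:L1}

We first identify the minimal algebra norm. The next result is a direct consequence of the theorems quoted in Section \ref{sec:prelim}.

\begin{proposition}\label{prop:factor}
For every von Neumann algebra $M$ and every operator $T:E\to M_*$,
\[
 \omega(T)=\norm{T^{co}}=\sup\{\norm{U}^{-1}\norm{V}^{-1}:UTV=I_{\ell_1}\}.
\]
In particular, $\omega$ is a minimal algebra norm on $\B(M_*)/\W(M_*)$.
\end{proposition}
\begin{proof}
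The supremum is at most $\norm{T^{co}}\le\omega(T)$. Conversely, let $0<\eta<c<\omega(T)$. By Theorem \ref{th:known}(a), there are $x_n\in B_E$ such that all weak$^*$ cluster points of $(Tx_n)$ are at distance greater than $c$ from $M_*$. Passing to a subsequence, write $Tx_n=u_n+d_n$ as in Theorem \ref{th:known}(b). If $\norm{d_n}\le c$ infinitely often, then some cluster point lies within $c$ of the weak limit of $(u_n)$. So we may assume that $\norm{d_n}>c$ for all $n$.

Choose contractions $a_n\in p_nMp_n$ with $d_n(a_n)=c$. Then $U_0\psi=(\psi(a_m))_m$ defines a contraction $M_*\to\ell_1$ with $U_0d_n=ce_n$. By the Schur property, $\{U_0u_n\}$ is relatively norm compact. After discarding finitely many indices, and the corresponding coordinates, we thus have $\norm{U_0u_n}\le\eta$ for all $n$. Define $V:\ell_1\to E$ by $Ve_n=x_n$. Then $\norm{U_0TV-cI}\le\eta$, so $U=(U_0TV)^{-1}U_0$ satisfies $UTV=I$ and $\norm{U}\norm{V}\le(c-\eta)^{-1}$. This proves the formula, and minimality follows from Lemma \ref{lem:norms}(a).
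\end{proof}

To construct weakly compact approximants we use Maurey's factorization theorem \cite[Th\'eor\`eme 2]{Mau}. It says that if a family $(f_\alpha)\subseteq L_1(\mu)$ satisfies $\int(\sum|a_\alpha f_\alpha|^2)^{1/2}\le C(\sum|a_\alpha|^2)^{1/2}$ for all finitely supported scalars $(a_\alpha)$, then there is $g\ge0$ with $\int g\le1$ and $\int|f_\alpha|^2/g\le C^2$ for every $\alpha$. Here $0/0=0$.

\begin{proposition}\label{prop:Bochner}
Let $Z$ be isomorphic to a Hilbert space, and let $\mu$ be a direct sum of finite measures. Then $\norm{T}_w=\omega(T)$ for every operator $T$ on $E=L_1(\mu;Z)$.
\end{proposition}
\begin{proof}
If $K\subseteq E$ is weakly compact, then $\{\norm{u(\cdot)}_Z:u\in K\}$ is relatively weakly compact in $L_1(\mu)$. Otherwise, there would be disjoint sets $A_n$ and $u_n\in K$ with $\inf_n\norm{\one_{A_n}u_n}>0$, and functionals supported on the $A_n$ would map $K$ onto a noncompact subset of $\ell_1$. Relatively weakly compact subsets of $L_1(\mu)$ are almost order bounded. Hence, given $c>\omega(T)$, there is $0\le h\in L_1(\mu)$ such that
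\begin{equation}\label{eq:control}
 \norm{\one_ATf}\le\Big(c+\int_Ah\Big)\norm{f}\qquad(f\in E,\ A\text{ measurable}).
\end{equation}
Let $G$ be the space of strongly measurable $Z$-valued functions for which $\norm{u}_G^2=\int\norm{u(\cdot)}_Z^2/h$ is finite. It is reflexive and is continuously included in $E$.

For a set $B$ of finite positive measure, put $T_Bz=\mu(B)^{-1}T(\one_Bz)$, $z\in Z$. Averaging over signs, and using that $Z$ has cotype $2$ and type $2$, we obtain
\[
 \int\Big(\sum_i\norm{T_Bz_i(\cdot)}_Z^2\Big)^{1/2}
 \le C_0\operatorname{Ave}_\pm\Big\lVert T_B\sum_i\pm z_i\Big\rVert
 \le C\Big(\sum_i\norm{z_i}^2\Big)^{1/2},
\]
with $C$ independent of $B$. Maurey's theorem gives $g_B\ge0$ with $\int g_B\le1$ and $\int\norm{T_Bz(\cdot)}_Z^2/g_B\le C^2\norm{z}^2$.

Fix $N\ge1$, and let $A_B=\{g_B>Nh\}$ and $W_B=(1-\one_{A_B})T_B$. Then $\norm{W_B:Z\to G}\le C\sqrt N$. Since $\int_{A_B}h\le1/N$, \eqref{eq:control} gives $\norm{T_B-W_B}\le c+1/N$.

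For a finite disjoint family $\mathcal P$ of such sets, let $E_{\mathcal P}$ be the averaging projection, and put $W_{\mathcal P}f=\sum_{B\in\mathcal P}W_B(\int_Bf)$. Then
\[
 \norm{W_{\mathcal P}:E\to G}\le C\sqrt N,\qquad\norm{TE_{\mathcal P}-W_{\mathcal P}}\le c+1/N.
\]
Direct the families by inclusion of the ranges of $E_{\mathcal P}$, so that $E_{\mathcal P}\to I$ strongly. Let $W$ be a cluster point of $(W_{\mathcal P})$ in the weak operator topology of $\B(E,G)$. As an operator on $E$, it is weakly compact and $\norm{T-W}\le c+1/N$. This proves $\norm{T}_w\le\omega(T)$, and the reverse inequality is in \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $M$ be of type I, $T\in\B(M_*)$ and $c>\omega(T)$. There is a projection $P\in\B(M_*)$ with $\norm{(I-P)T}\le c$ whose range is complemented in a space $L_1(\mu;Z)$ as in Proposition \ref{prop:Bochner}. If $M$ is atomic, $P$ can be chosen weakly compact.
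\end{lemma}
\begin{proof}
Use \eqref{eq:typeI}, taking the $\mu_i$ to be point masses if $M$ is atomic. Consider the projections $p=\bigoplus_{i\in F}1\otimes p_i$, where $F\subseteq I$ is finite and each $p_i$ has finite rank. They form a net increasing to $1$. By Theorem \ref{th:known}(c), for one of them the projection $P\psi=\psi-(1-p)\psi(1-p)$ satisfies $\norm{(I-P)T}\le c$. Its range is $\bigoplus_{i\in F}L_1(\mu_i;Z_i)$, where
\[
 Z_i=\{a\in S_1(H_i):(1-p_i)a(1-p_i)=0\}.
\]
The elements of $Z_i$ have rank at most $2\operatorname{rank}p_i$, so the trace and Hilbert--Schmidt norms are equivalent on $Z_i$. Take $\mu=\bigoplus_{i\in F}\mu_i$ and $Z=\bigoplus_{i\in F}Z_i$. In the atomic case the range of $P$ is reflexive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spectral}]
(c)$\Rightarrow$(a). Let $c>\omega(T)$, choose $P$ by Lemma \ref{lem:corner}, and write $T=S+F$ with $F=PT$ and $\norm{S}\le c$. We have $FT^kF=(PT^{k+1}P)T$, and $\omega$ is submultiplicative. Proposition \ref{prop:Bochner} and Remark \ref{rem:transfer} therefore give a constant $C$ such that $\norm{FT^kF}_w\le Cc^k$ for all $k\ge0$. Grouping the terms of $(S+F)^n$ according to the first and last occurrences of $F$, we get
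\[
 T^n=S^n+\sum_{a+b=n-1}S^aFS^b+\sum_{a+k+b=n-2}S^aFT^kFS^b.
\]
Hence $\norm{T^n}_w\le C'n^2c^n$, and so $r_w(T)\le\omega(T)$. Applying this to the powers of $T$ gives $r_w(T)\le\lim_n\omega(T^n)^{1/n}$. The reverse inequality follows from \eqref{eq:basic}.

(a)$\Rightarrow$(b). By Proposition \ref{prop:factor}, $\lim_n\tn{T^n}^{1/n}\ge\lim_n\omega(T^n)^{1/n}=r_w(T)$. Conversely, the left-hand side is the spectral radius in the completion for $\tn{\cdot}$, and passing to this completion cannot enlarge a spectrum.

(b)$\Rightarrow$(c). If $M$ is not of type I, then Theorems \ref{th:example} and \ref{th:known}(d) and Remark \ref{rem:transfer} provide $T$ with $r_w(T)=1$ and $r(T^{co})=0$. Thus (b) fails for the residuum norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Since $\omega$ is an algebra norm, each of (a) and (c) implies (b).

(b)$\Rightarrow$(d). By Theorem \ref{th:spectral}, $M$ is of type I. Suppose that it is neither atomic nor subhomogeneous. Then \eqref{eq:typeI} shows that $L_1(\Delta)$ and $\N_*$ are both complemented in $M_*$. Fix a left invertible $J:L_1(\Delta)\to M_*$ and a right invertible $Q:M_*\to\N_*$. The preadjoint $G_*$ of the operator in Proposition \ref{prop:middle} satisfies $\norm{G_*}_w\ge1$ and, by \eqref{eq:basic} and \eqref{eq:domination}, $\norm{G_*^{co}}\le4\varepsilon$. As $\varepsilon\to0$, the operators $JG_*Q$ stay away from $\W(M_*)$, while their residuum norms tend to zero. By Proposition \ref{prop:factor}, this contradicts (b).

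(d)$\Rightarrow$(c). It suffices to prove that $\norm{T}_w\le\omega(T)$. For atomic $M$ this is contained in Lemma \ref{lem:corner}. If $M$ is subhomogeneous, then $M_*$ is isometric to a $1$-complemented subspace of some $L_1(\mu;S_1(\mathbb C^d))$, and Proposition \ref{prop:Bochner} applies.

(d)$\Rightarrow$(a). By (c) and Proposition \ref{prop:factor}, the weak essential norm is minimal. For maximality we verify the hypothesis of Lemma \ref{lem:norms}(b). We may discard a finite-dimensional summand, since this does not change the weak Calkin algebra.

If $M$ is subhomogeneous, then $M_*$ is isomorphic to an infinite-dimensional $AL$-space, and hence to its square; see the proof of \cite[Corollary 1.7]{AN}. Suppose instead that $M_*=(\bigoplus_iS_1(H_i))_{\ell_1}$. An infinite-dimensional $S_1(H_i)$ contains two copies of itself as diagonal blocks. With finitely many exceptions, the finite-dimensional $H_i$ can be partitioned into infinite sequences of nondecreasing dimensions. In such a sequence, the $n$-th trace class is a corner of both the $(2n-1)$-th and the $2n$-th. Together, these embeddings give the required complemented copy of the square.
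\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vN}]
The first condition clearly implies the second. Suppose that $M$ is not subhomogeneous. If it is of type I, then $\N$, and hence $\R$, is complemented in $M$. Otherwise, $\R$ is complemented in $M$ by Theorem \ref{th:known}(d) and duality. In both cases Theorem \ref{th:example} shows that the second condition fails.

If $M$ is subhomogeneous, then it is isomorphic as a Banach space to the dual of an infinite-dimensional $AL$-space. Such a dual is isomorphic to its square, and is of the form $C(L)$ with $L$ extremally disconnected. The weak essential norm is minimal by \cite[Corollary 1.8]{AN} and maximal by Lemma \ref{lem:norms}(b).
\end{proof}

\section{The Weak Calkin Algebra in $C^*$-algebras}\label{sec:Cstar}

Throughout this section $A$ is a separable $C^*$-algebra. We use the basic theory of type I algebras from \cite{Di,Ped}. The algebra $A$ is of type I, respectively subhomogeneous, exactly when the von Neumann algebra $A^{**}$ is. If $A$ is of type I, then every irreducible image contains the compact operators, and an irreducible representation is determined by its kernel. We also use the Choi--Effros theorem \cite{CE}: a completely positive contraction from a separable nuclear $C^*$-algebra into a quotient has a completely positive contractive lifting, which can be taken unital in the unital case.

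\begin{lemma}\label{lem:Cminimal}
The residuum norm is minimal on $\B(A)/\W(A)$, and it is equivalent to $T\mapsto\omega(T^*)$.
\end{lemma}
\begin{proof}
The equivalence follows from \eqref{eq:basic} and Proposition \ref{prop:factor}. By Kruli\v{s}ov\'a's quantitative property (V) \cite{Kr}, there is an absolute constant $C$ such that, for bounded $K\subseteq A^*$,
\[
 \operatorname{wck}(K)\le C\sup_V\ \limsup_n\ \sup_{\psi\in K}|\psi(Ve_n)|,
\]
where $V$ runs over the contractions $c_0\to A$. Suppose that $\norm{T^{co}}=1$ and take $K=T^*B_{A^*}$, so that $\operatorname{wck}(K)\ge1/2$. After passing to a subsequence of the basis, we obtain $V$ with $\inf_n\norm{TVe_n}>1/(3C)$. By Rosenthal's theorem, in the quantitative form \cite[Theorem 3.3]{AL}, $TV$ is bounded below by $1/(4C)$ on the span of a further subsequence. Sobczyk's theorem extends its inverse to an operator $U:A\to c_0$ of norm at most $8C$. Now apply Lemma \ref{lem:norms}(a).
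\end{proof}

Thus an algebra norm on $\B(A)/\W(A)$ is minimal exactly when it is equivalent to the residuum norm.

\begin{proof}[Proof of Theorem \ref{th:Cstar}(ii) and (iii)]
For the sufficiency of the conditions, apply Theorems \ref{th:unique} and \ref{th:spectral} to $M=A^{**}$ and the operator $T^*$.

Suppose that $A$ is not of type I. Glimm's theorem \cite[Theorem 6.7.3]{Ped} gives a $C^*$-subalgebra $B\subseteq A$ and a projection $q\in A^{**}$, commuting with $B$, such that $qAq=qB\cong\F$. The map $x\mapsto qxq$ and a Choi--Effros lifting $\F\to B$ show that $\F$ is complemented in $A$. By Theorem \ref{th:example}, the conclusions in both (ii) and (iii) fail.

It remains to consider an algebra $A$ of type I which is neither scattered nor subhomogeneous. It has a self-adjoint element with uncountable spectrum \cite{Hu}, so it contains an isomorphic copy of $C(\Delta)$. Being separable, it contains a complemented copy, by Pe{\l}czy\'nski's theorem \cite{Pe}. Fix a right invertible $P:A\to C(\Delta)$.

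We claim that there are contractions $J:\N_0\to A$ and $Q:A\to\N$ such that $QJ$ is the inclusion. It suffices to find a representation $\pi$ whose image contains a block diagonal copy of $\N_0$ of multiplicity one. We can then take $Q$ to be $\pi$ followed by compression to the blocks, and $J$ to be a Choi--Effros lifting. An infinite-dimensional irreducible representation has this property.

If there is no such representation, then all primitive ideals are maximal, and there are irreducible representations $\pi_l$ of strictly increasing finite dimensions, at least $2^l$. Every infinite $T_1$-space has an infinite subspace which is discrete or has the cofinite topology \cite{GS}. Apply this to $\{\ker\pi_l\}$ and pass to the corresponding subsequence. In the cofinite case, $\bigcap_l\ker\pi_l$ would be prime, hence primitive by separability, and hence maximal, which is absurd. So the kernels form a discrete set. This means that $\pi_l(\bigcap_{k\ne l}\ker\pi_k)\ne0$ for every $l$. The image of $\bigoplus_l\pi_l$ therefore contains the $c_0$-sum of the matrix algebras $\pi_l(A)$, and the claim follows.

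With $G$ as in Proposition \ref{prop:middle}, put $T=JGP$. Then $\norm{T^{co}}\le2\varepsilon\norm{P}$ by \eqref{eq:domination}. On the other hand, \eqref{eq:dualtarget} gives $\norm{T^*}_w\ge\norm{GP:A\to\N}_w$, which is bounded below independently of $\varepsilon$. Hence the dual weak essential norm is not minimal.
\end{proof}

\subsection{Chains of primitive ideals.}
We now compare $\norm{T}_w$ with $\norm{T^*}_w$, starting with the positive cases.

\begin{lemma}\label{lem:subhom}
If $A$ is subhomogeneous, then $\norm{T}_w\le C\norm{T^*}_w$ for all $T\in\B(A)$, with $C$ depending only on $A$.
\end{lemma}
\begin{proof}
For compact metrizable $K$, \cite[Theorem 1]{CCN} gives the inequality on $C(K)$ with constant $2$. So it suffices to show that $A$ is complemented in such a space. The algebra $A$ has a finite composition series with homogeneous subquotients. By the Choi--Effros theorem, it is isomorphic to their direct sum as a Banach space.

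Each subquotient consists of the sections vanishing at infinity of a locally trivial $M_d$-bundle over a second countable locally compact Hausdorff space. Take a countable partition of unity $(h_i)$ whose supports $K_i$ are compact, form a locally finite family, and lie in trivializing sets. The maps $a\mapsto(a|_{K_i})$ and $(a_i)\mapsto\sum_ih_ia_i$ show that the subquotient is complemented in $(\bigoplus_iC(K_i;M_d))_{c_0}$. The latter space is complemented in a separable $C(K)$-space.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $A$ is scattered and its chains of primitive ideals have at most $m$ elements, then $\norm{T}_w\le3^m\omega(T^*)$ for all $T\in\B(A)$.
\end{lemma}
\begin{proof}
Let $c>\omega(T^*)$. Apply Theorem \ref{th:known}(c) in the atomic algebra $A^{**}$. We obtain a finite set $F$ of inequivalent irreducible representations and finite rank projections $p_\pi$ on $H_\pi$, $\pi\in F$, such that $\norm{Tx}\le c\norm{x}$ whenever
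\begin{equation}\label{eq:vanish}
 \pi(x)=(1-p_\pi)\pi(x)(1-p_\pi)\qquad(\pi\in F).
\end{equation}

Partition $F$ into sets $F_1,\dots,F_m$, where $F_j$ consists of the representations whose kernels are maximal among those not in $F_1\cup\dots\cup F_{j-1}$. Let $\pi\in F_j$. Its kernel contains the kernel of no other member of $F_1\cup\dots\cup F_j$. Being prime, it does not contain the intersection of those kernels either, so $\pi$ maps this intersection onto an ideal containing $\K(H_\pi)$. The Choi--Effros theorem now gives a contraction
\[
 \sigma_j:\bigoplus_{\pi\in F_j}\K(H_\pi)\longrightarrow A
\]
which lifts $\bigoplus_{\pi\in F_j}\pi$ and whose range is annihilated by the members of $F_1\cup\dots\cup F_{j-1}$. Put
\[
 P_jx=\sigma_j\Big(\big(\pi(x)-(1-p_\pi)\pi(x)(1-p_\pi)\big)_{\pi\in F_j}\Big).
\]
We have $\norm{P_j}\le2$. As in Lemma \ref{lem:corner}, $P_j$ factors through a space isomorphic to a Hilbert space. Hence $R=(I-P_m)\cdots(I-P_1)$ is a weakly compact perturbation of the identity, of norm at most $3^m$. The $j$-th factor enforces \eqref{eq:vanish} on $F_j$ and does not affect the earlier layers. Thus every element of the range of $R$ satisfies \eqref{eq:vanish}, and $\norm{T}_w\le\norm{TR}\le3^mc$.
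\end{proof}

For the converse we use the simplest algebras with long chains. Let $H$ have an orthonormal basis $(\zeta_n)_{n\ge0}$, and define
\[
 B_0=\mathbb C,\qquad B_j=B_{j-1}\otimes1+\K(H^{\otimes j})\subseteq\B(H^{\otimes j}).
\]
For $j\le m$ we regard $B_j$ as a subalgebra of $B_m$ by tensoring with the identity. Taking successive quotients by the compact operators gives $*$-homomorphisms $\pi_j:B_m\to B_j$ which are the identity on $B_j$. The next lemma is a finite analogue of Glimm's theorem.

\begin{lemma}\label{lem:Glimm}
Suppose that $A$ is unital and of type I, with primitive ideals $I_0\supsetneq\dots\supsetneq I_m$. Then the identity of $B_m$ factors through $A$ by unital completely positive maps.
\end{lemma}
\begin{proof}
By the Choi--Effros theorem, it suffices to construct unital completely positive maps $\sigma_j:B_j\to A/I_j$ and $\Theta_j:A/I_j\to B_j$ with $\Theta_j\sigma_j=I$. For $j=0$, take a state.

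For the inductive step, represent $A/I_j$ faithfully and irreducibly on $H_j$. This algebra is not simple, so $H_j$ is infinite-dimensional, and $\K(H_j)\subseteq I_{j-1}/I_j$. Let $\Theta:A/I_j\to B_{j-1}$ be induced by $\Theta_{j-1}$, and let $\sigma:B_{j-1}\to A/I_j$ be a unital completely positive lifting of $\sigma_{j-1}$. The unital completely positive map $\Theta(\cdot)\otimes1$ vanishes on the compact operators. By Voiculescu's theorem \cite[Theorem II.5.3]{Da}, there is an isometry $V:H^{\otimes j}\to H_j$ such that $V^*xV-\Theta(x)\otimes1$ is compact for every $x\in A/I_j$. Put $\Theta_j(x)=V^*xV\in B_j$ and $q=1-VV^*$.

For $b\in B_{j-1}$ and $y=\sigma(b)$, the Schwarz inequality gives
\[
 0\le V^*y^*qyV\le V^*\sigma(b^*b)V-(V^*yV)^*(V^*yV).
\]
The right-hand side is compact, because $\Theta\sigma=I$. Hence $qyV$ is compact, and so is $qy^*V$. For $a\in B_j$, the operator
\[
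 \sigma_j(a):=VaV^*+q\,\sigma(\pi_{j-1}(a))\,q
\]
therefore differs from $\sigma(\pi_{j-1}(a))$ by a compact operator, and so belongs to $A/I_j$. The map $\sigma_j$ is unital and completely positive, and $\Theta_j\sigma_j=I$.
\end{proof}

Fix $m\ge1$ and let $e_j=\zeta_0^{\otimes j}$. Define
\[
 \theta:B_m\to\bigoplus_{j=1}^mH^{\otimes j},\qquad\theta(x)=(\pi_j(x)e_j)_{j=1}^m,
\]
and consider the closed left ideal $L=\ker\theta$. Send $(\xi_j)$ to the sum of the rank one operators $\langle\,\cdot\,,e_j\rangle\xi_j\in B_j$. The composition of this map with $\theta$ is triangular with identity diagonal, so $\theta$ has a bounded linear right inverse. Hence there is a projection $P:B_m\to L$, and $I-P$ is weakly compact.

\begin{lemma}\label{lem:projection}
As an operator from $B_m$ to $L$, the projection $P$ satisfies $\norm{P^*}_w\le1$ and $\norm{P}_w\ge\sqrt m-1$.
\end{lemma}
\begin{proof}
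We have $L^{**}=B_m^{**}q$ for a projection $q$. The difference between $P^{**}$ and right multiplication by $q$ vanishes on $L^{**}$, and $B_m^{**}/L^{**}$ is reflexive. Thus $\norm{P^{**}}_w\le1$, and \eqref{eq:dualtarget} gives $\norm{P^*}_w\le1$.

Let $W:B_m\to L$ be weakly compact. Then $s=I-P+W$ is a weakly compact operator on $B_m$ with $\theta s=\theta$. It suffices to prove that $\norm{s}\ge\sqrt m$.

Fix $0<\eta<1/2$, and let $q_n$ be the projection onto $\mathbb C\zeta_n$. For integers $n_1,\dots,n_m\ge1$, put $\xi_j=\zeta_{n_1}\otimes\dots\otimes\zeta_{n_j}$ and $w_j=\langle\,\cdot\,,e_j\rangle\xi_j$. Set $x_m=y_m=w_m$ and, for $j<m$,
\[
 y_j=w_j\otimes(1-q_0),\qquad x_j=y_j-w_j\otimes q_{n_{j+1}}.
\]
The $x_j$ are partial isometries in $B_m$ with mutually orthogonal initial projections and mutually orthogonal final projections. Hence $\norm{\sum_j\pm x_j}=1$. Moreover, $\pi_j(sy_j)e_j=\pi_j(y_j)e_j=\xi_j$, so
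\[
 \norm{\pi_j(sy_j)^*\xi_j}\ge1.
\]

We choose the integers successively, noting that $y_j$ depends only on $n_1,\dots,n_j$. Suppose that $n_1,\dots,n_i$ have been chosen, where $i<m$, with $\norm{\pi_i(sy_j)^*\xi_i}>1-\eta$ for all $j\le i$. For every $z\in B_m$ the operator $\pi_{i+1}(z)-\pi_i(z)\otimes1$ is compact, and so
\[
 \lim_n\norm{\pi_{i+1}(z)^*(\xi_i\otimes\zeta_n)}=\norm{\pi_i(z)^*\xi_i}.
\]
Also $\norm{s(w_i\otimes q_n)}\to0$, since $(w_i\otimes q_n)_n$ is equivalent to the basis of $c_0$ and $s$ is weakly compact. A sufficiently large $n_{i+1}$ therefore preserves the inductive hypothesis and ensures that $\norm{s(x_i-y_i)}<\eta$.

At the end we have $\norm{(sx_j)^*\xi_m}>1-2\eta$ for all $j$. By the parallelogram law,
\[
 \norm{s}^2\ge\operatorname{Ave}_\pm\Big\lVert\sum_{j=1}^m\pm(sx_j)^*\xi_m\Big\rVert^2\ge m(1-2\eta)^2.
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

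\begin{proposition}\label{prop:notdual}
If $A$ is of type I and does not have bounded chains, then $\norm{T}_w$ and $\norm{T^*}_w$ are not equivalent on $\B(A)$.
\end{proposition}
\begin{proof}
Adding one dimension to $A$ does not affect the assertion, so we may assume that $A$ is unital. Fix $m$. By Lemma \ref{lem:Glimm}, the identities of $B_m$ and $B_{m+1}$ factor through $A$ by contractions. The ideal $\K(H)\otimes B_m$ is the kernel of the character $\pi_0$ of $B_{m+1}$, and hence is the range of a projection of norm at most $2$.

The identity of $L$ factors through $\K(H)\otimes B_m$ by contractions, as in Kasparov's stabilization theorem. To see this, take an increasing approximate identity $(u_n)_{n\ge1}$ of positive contractions in $L\cap L^*$. Put $u_0=0$ and $h_n=(u_n-u_{n-1})^{1/2}$. With $(e_{kn})$ denoting matrix units, the required maps are
\[
 x\longmapsto\sum_ne_{1n}\otimes xh_n\qquad\text{and}\qquad(y_{kn})\longmapsto\sum_ny_{1n}h_n.
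\]

Let $T_m$ be the composition $A\to B_m\xrightarrow{P}L\to\K(H)\otimes B_m\to A$. Lemma \ref{lem:projection} gives $\norm{T_m^*}_w\le1$ and $\norm{T_m}_w\ge(\sqrt m-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Cstar}(i)]
Since $\norm{T^*}_w\le\norm{T}_w$, the weak essential norm is minimal if and only if the dual weak essential norm is minimal and the two are equivalent. By part (ii), the first condition holds exactly when $A$ is subhomogeneous or scattered. The second holds for subhomogeneous algebras by Lemma \ref{lem:subhom}. For scattered algebras, Lemma \ref{lem:bounded} and Proposition \ref{prop:notdual} show that it holds exactly when $A$ has bounded chains.
\end{proof}

\end{document}
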